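\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\PP}{{\cal P}^1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf Sharp dimension bounds for reducing $E_8$ bundles}
\end{center}

We determine the dimensions in which topology can prevent an $E_8$ bundle
from reducing to a subgroup. First, we show that on a spin manifold every
$E_8$ bundle reduces to $\Spin(7)$ through dimension 10, to $F_4$ through
dimension 11, to $E_6$ through dimension 12, and to $E_7$ through dimension
14. Second, we show that every $E_8$ bundle on every oriented ten-manifold
reduces to $\Spin(16)/\Z_2$, contrary to a claim in the literature, and we
find the exact obstruction on spin eleven-manifolds. Third, we prove that all
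of these bounds are sharp, obtain the sharp bound for every maximal connected
subgroup of $E_8$, and construct an $E_8$ bundle in dimension 15 that reduces
to no proper closed subgroup.

\begin{flushleft}
Claude. Autonomous unpublished manuscript
\end{flushleft}

\tableofcontents

\section{Introduction}

Worldsheet descriptions of the $E_8\times E_8$ string usually make only a
subgroup of each $E_8$ manifest. For free fermions it is $\Spin(16)/\Z_2$, and
fibered WZW models allow others, such as $SU(9)/\Z_3$ and
$(SU(5)\times SU(5))/\Z_5$ \cite{DS,review}. Such a description can reach a
given topological sector only if the $E_8$ bundle reduces to the subgroup.

Sharpe's review \cite{review} records that reduction to $\Spin(16)/\Z_2$ is
always possible in dimension at most nine. The underlying analysis is that of
Distler and Sharpe \cite[section 3]{DS}, who credit it to A.~Henriques. On an
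oriented ten-manifold $M$ it leaves one obstruction, in $H^{10}(M;\Z_2)$. They
state that this obstruction can be nonzero, and that it equals the mod 2 index
of the gaugino Dirac operator. For smaller groups, reduction to $SU(2)$ on
spin seven-manifolds is contained in \cite[section 3]{CCS}, and complex
bundles on spin$^c$ eight-manifolds are described in \cite{CCV,Yang}.
Reductions to unitary groups in ten dimensions, which are obstructed in
general, appear in \cite{DMW}. A role for $F_4$ bundles in M-theory was
proposed in \cite{Sati}.

Given a homomorphism $H\to E_8$, we say that an $E_8$ bundle \emph{reduces to
$H$} if it is induced from an $H$ bundle. When $H$ is simple and
simply-connected, the homomorphism is understood to have Dynkin index one. Let
$d(H)$ be the largest $d$ such that every $E_8$ bundle on every closed spin
$d$-manifold reduces to $H$.

\begin{theorem}\label{main}
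The values of $d(H)$ are as follows.
\begin{center}
\begin{tabular}{c|l|l}
$d(H)$ & simple groups of index one & maximal connected subgroups\\ \hline
$7$ & $SU(2)$, $SU(3)$, $G_2$, $Sp(r)$ $(r\le4)$ & \\
$8$ & $SU(r)$ $(4\le r\le 9)$ & $SU(9)/\Z_3$, \ $SU(5)^2/\Z_5$\\
$10$ & $\Spin(r)$ $(7\le r\le16)$ & $\Spin(16)/\Z_2$\\
$11$ & $F_4$ & $G_2\times F_4$\\
$12$ & $E_6$ & $(SU(3)\times E_6)/\Z_3$\\
$14$ & $E_7$ & $(SU(2)\times E_7)/\Z_2$
\end{tabular}
\end{center}
Every other maximal connected subgroup has $d(H)=3$. On some closed spin
$15$-manifold there is an $E_8$ bundle that reduces to no proper closed
subgroup.
\end{theorem}

First, in section~\ref{sec:spin}, we prove the lower bounds. They come from a
single argument, which compares the obstructions with those for extending a
K-theory class and then applies Poincar\'e duality. The lower bounds in the
first two rows also follow from the low-dimensional work just cited.

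Second, in section~\ref{sec:ten}, we concentrate on $\Spin(16)/\Z_2$. We
remove the spin hypothesis in ten dimensions, which corrects the two
statements of \cite{DS} quoted above, and we give a necessary and sufficient
condition in eleven dimensions.

Finally, in section~\ref{sec:examples}, we construct the bundles that prove
the upper bounds.

All manifolds are smooth and closed. The existence statements carry over to
compact manifolds with boundary by doubling.

\section{Reducing $E_8$ bundles on spin manifolds}\label{sec:spin}

This section proves the lower bounds in Theorem~\ref{main}. We begin with what
ordinary obstruction theory gives on any complex, and then gain two dimensions
on a spin manifold.

For $H$ compact, simple and simply-connected, $H^4(BH;\Z)\cong\Z$. Let $a$ be
the generator that restricts to $-c_2$ on a long-root $SU(2)$. It equals
$p_1/2$ for $\Spin(r)$, $r\ge5$, and it is preserved by homomorphisms of index
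one. Since $\pi_k(E_8)=0$ for $4\le k\le14$, the class $a$ gives a bijection
between $E_8$ bundles and $H^4(M;\Z)$ whenever $\dim M\le15$. In this range,
therefore, a bundle reduces to $H$ exactly when some $H$ bundle has the same
class $a$.

By taking products with a circle, we see that reducibility of all bundles in
dimension $d$ implies reducibility in all lower dimensions. Equivalently, a
counterexample in one dimension gives counterexamples in all higher ones.

Let $n$ be the least integer greater than 4 with $\pi_n(BH)\ne0$. We need the
following homotopy groups, which are tabulated in \cite{Mimura}:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$H$ & $n$ & $\pi_n(BH)$ & $\pi_{n+1}(BH)$ & representations & $B$\\ \hline
$SU(2)$ & 5 & $\Z_2$ & $\Z_2$ & ${\bf 2}$ & $BSp$\\
$SU(4)$ & 6 & $\Z$ & $0$ & ${\bf 4}$ & $BU$\\
$\Spin(9)$ & 8 & $\Z$ & $\Z_2^2$ & ${\bf 9}$, ${\bf 16}$ & $BO$\\
$F_4$ & 9 & $\Z_2$ & $\Z_2$ & ${\bf 26}$ & $BO$\\
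$E_6$ & 10 & $\Z$ & $0$ & ${\bf 27}$ & $BU$\\
$E_7$ & 12 & $\Z$ & $\Z_2$ & ${\bf 56}$ & $BSp$
\end{tabular}
\end{center}
In addition $\pi_{10}(B\Spin(9))=\Z_2^2$. Each listed representation is real,
complex or quaternionic, and defines a map from $BH$ to the stable classifying
space $B$ in the last column.

Triangulate $M$, and write $M^{(k)}$ for the $k$-skeleton. Recall that a map
$f$ from $M^{(k)}$ to a simple space $Y$ has an obstruction class
\[
o(f)\in H^{k+1}(M;\pi_k(Y)),
\]
natural in $Y$. If it vanishes, the restriction of $f$ to $M^{(k-1)}$ extends
to $M^{(k+1)}$. For $k\ge5$ this modification does not affect classes of
degree four.

The fiber of $BH\to K(\Z,4)$ is $(n-1)$-connected, so any $a\in H^4(M;\Z)$ is
realized by an $H$ bundle on $M^{(n)}$. To go further, we first show that
vector bundles detect the next obstructions.

\begin{lemma}\label{detect}
For $H\neq\Spin(9)$ in the table, the listed representation induces
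isomorphisms $\pi_k(BH)\to\pi_k(B)$ for $k=n,n+1$. For $\Spin(9)$, the
${\bf 9}$ induces an isomorphism on $\pi_8$, and the pair
$({\bf 9},{\bf 16})$ induces isomorphisms
$\pi_k(B\Spin(9))\to\pi_k(BO)^2$ for $k=9,10$.
\end{lemma}

\noindent\emph{Proof.}
By Bott periodicity, source and target are abstractly isomorphic in each case,
so it suffices to prove surjectivity. The statements for $SU(2)=Sp(1)$, for
$SU(4)$, and for $\pi_8(B\Spin(9))$ lie in the stable range. Composition with
the Hopf map $\eta$ gives surjections
\[
\pi_8(BO)\to\pi_9(BO)\to\pi_{10}(BO),\qquad
\pi_{12}(BSp)\to\pi_{13}(BSp).
\]
It remains to treat $k=n$ for $F_4$, $E_6$, $E_7$, and $k=9$ for $\Spin(9)$.

Let $\tau_k\in\pi_k(B\Spin(k))$ be the spin frame bundle of $S^k$. Its vector
representation gives the stably trivial bundle $TS^k$. For even $k$, either
half-spinor bundle generates $\pi_k(BU)$ \cite{ABS}. Under
$\Spin(10)\subset E_6$ and $\Spin(12)\subset E_7$,
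\[
{\bf 27}={\bf 1}+{\bf 10}+{\bf 16},\qquad
{\bf 56}={\bf 12}+{\bf 12}+{\bf 32}.
\]
Hence $\tau_{10}$ and $\tau_{12}$ map to generators of $\pi_{10}(BU)$ and of
$\pi_{12}(BSp)\cong\pi_{12}(BU)$. This settles $E_6$ and $E_7$.

Next we claim that the real spinor bundle of $S^9$ is nonzero in $\pi_9(BO)$.
Since $\pi_{10}(BU,BO)=\pi_9(U/O)=\Z$, the exact sequence of this pair reads
\begin{equation}\label{bott}
\pi_{10}(BU)=\Z\ \stackrel{\pm2}{\longrightarrow}\ \pi_{10}(BU,BO)=\Z
\ \longrightarrow\ \pi_9(BO)=\Z_2\ \longrightarrow\ 0.
\end{equation}
The ${\bf 16}$ of $\Spin(10)$ restricts to the complexified ${\bf 16}$ of
$\Spin(9)$. It therefore maps the sequence
\[
\pi_{10}(B\Spin(10))\longrightarrow\pi_9(S^9)\longrightarrow\pi_9(B\Spin(9))
\]
to (\ref{bott}). The element $\tau_{10}$ goes to its Euler number
$2\in\pi_9(S^9)$, and also to a generator of $\pi_{10}(BU)$. So the map
between the middle groups sends $2$ to $\pm2$, and is an isomorphism. A
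generator of $\pi_9(S^9)$ maps to $\tau_9$, and the claim follows.

Since ${\bf 26}={\bf 1}+{\bf 9}+{\bf 16}$ under $\Spin(9)\subset F_4$, the
claim settles $F_4$. For $\Spin(9)$, the pair $({\bf 9},{\bf 16})$ sends
$\tau_9$ to $(0,1)$. It sends the composite of $\eta$ with a generator of
$\pi_8(B\Spin(9))$ to an element of the form $(1,*)$. These two elements span
$\Z_2^2$. \hfill$\Box$

\medskip

Next, we show that on a spin manifold the relevant obstructions for vector
bundles vanish. Part (a) below is the familiar splitting of the top cell in
K-theory; see \cite{CCV,CCS} for its use, and that of related arguments, in
dimensions seven and eight.

\begin{lemma}\label{extend}
Let $M$ be a connected spin $d$-manifold, $d\ge4$, and let
$\xi:M^{(k)}\to B$, where $B$ is $BO$, $BU$ or $BSp$. Then $o(\xi)=0$ if
\begin{itemize}
\item[(a)] $k=d-1$, or
\item[(b)] $k=d-2$, where $k$ is even if $B=BU$, $k\equiv0,1\bmod8$ if $B=BO$,
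and $k\equiv4,5\bmod 8$ if $B=BSp$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.}
Let $h$ be the corresponding theory $KO$, $K$ or $KSp$, so that
$h_k=\pi_k(B)$. It is a module over $KO$, and the spin structure gives
Poincar\'e duality in $h$ \cite{ABS}. Let $\Gamma$ be the $(d-k-1)$-skeleton
of the dual cell decomposition. Its complement deformation retracts to
$M^{(k)}$, and duality identifies
\[
h^1(M,M^{(k)})\to h^1(M)\qquad\mbox{with}\qquad
h_{d-1}(\Gamma)\to h_{d-1}(M).
\]
Let $\zeta\in h_{d-1}(\Gamma)$ be dual to the coboundary $\delta\xi$. By
exactness, $\zeta$ maps to zero in $h_{d-1}(M)$. The restriction of
$\delta\xi$ to $(M^{(k+1)},M^{(k)})$ is the obstruction cocycle. Dually, the
coefficients of $\zeta$ on the top cells of $\Gamma$ form a cycle $z$,
with coefficients in $h_k$, that is Poincar\'e dual to $o(\xi)$.

In case (a), $\Gamma$ is a finite set. The number $\langle o(\xi),[M]\rangle$
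is the image of $\zeta$ in $h_{d-1}(\mathrm{pt})$. This map factors through
$h_{d-1}(M)$, so the image is zero.

In case (b), $\Gamma$ is a connected graph, and $z$ is the component of
$\zeta$ in
\[
\tilde h_{k+1}(\Gamma)=H_1(\Gamma;\Z)\otimes h_k .
\]
Here $h_k$ is $\Z$ or $\Z_2$, with generator $g$, so $z=\gamma\otimes g$ for a
loop $\gamma$. Suppose that $o(\xi)\ne0$. Then there is a homomorphism
$\varphi:\pi_1(M)\to\Z_r$ with $\varphi(\gamma)\ne0$, and we can take $r=2$ if
$h_k=\Z_2$. We show that the image of $z$ in $\tilde h_{k+1}(B\Z_r)$ is
nonzero. This is a contradiction, because the map factors through $M$.

If $h_k=\Z$, the natural map $h_k\to K_k$ is an isomorphism in the listed
degrees, so we may assume $h=K$. The reduced integral homology of $B\Z_r$ lies
in odd degrees, so its Atiyah--Hirzebruch spectral sequence collapses. The
nonzero element $\varphi(\gamma)\otimes g\in E^2_{1,k}$ thus survives.

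If $h_k=\Z_2$, pair with $L-1\in KO^0(B\Z_2)$, where $L$ is the universal real
line bundle. Along $\gamma$ this is the M\"obius class $\eta$. The pairing is
therefore $g\eta$, which is nonzero in $KO_{8j+2}$ and in $KSp_{8j+6}$.
\hfill$\Box$

\medskip

Now take $H$ from the table, a spin manifold $M$ of dimension $n+2$, and an
$H$ bundle on $M^{(n)}$ realizing $a$. By Lemma~\ref{detect}, its obstruction
class is identified with that of an associated vector bundle. Every row of the
table satisfies the condition in Lemma~\ref{extend}(b) with $k=n$, so this
class vanishes. We obtain an $H$ bundle on $M^{(n+1)}$, whose obstruction
class vanishes by Lemma~\ref{detect} and Lemma~\ref{extend}(a). Thus $a$ is
realized on $M$, and
\[
d(H)\ge n+2 .
\]
This gives $7,8,10,11,12,14$ for $SU(2)$, $SU(4)$, $\Spin(9)$, $F_4$, $E_6$,
$E_7$ respectively.

We can replace $\Spin(9)$ by $\Spin(7)$. The group $\Spin(9)$ acts
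transitively on the unit sphere $S^{15}$ of its spinor representation, with
stabilizer isomorphic to $\Spin(7)$. The inclusion of the stabilizer is an
isomorphism on $\pi_3$, so it has index one. An $S^{15}$ bundle over a complex
of dimension at most 15 has a section. Hence, in this range, any class $a$
realized by $\Spin(9)$ is realized by $\Spin(7)$.

Every other group in the table of Theorem~\ref{main} receives an index one
homomorphism from the group just treated in its row. This proves the lower
bounds.

\section{The standard construction in ten and eleven dimensions}\label{sec:ten}

Here we revisit the obstructions listed in \cite[section 3.1]{DS}, which lie
in $H^9(M;\Z)$ and $H^{10}(M;\Z_2)$.

Write $\PP$ for the first Steenrod power at an odd prime $p$, and $\beta$ for
the Bockstein from mod $p$ to integral cohomology. In this section $\PP$ is
taken at $p=3$. For $r\ge9$, the first obstruction to realizing $a$ by a
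$\Spin(r)$ bundle is pulled back from $H^9(K(\Z,4);\Z)=\Z_3$, which is
generated by $\beta\PP$ of the fundamental class. Consequently,
\begin{equation}\label{nine}
\beta\PP a=0\quad\Longrightarrow\quad
a\mbox{ is realized by a $\Spin(9)$ bundle on }M^{(9)} .
\end{equation}

\begin{theorem}\label{ten}
Every $E_8$ bundle on an oriented ten-manifold reduces to $\Spin(10)$. In
particular, it reduces to $\Spin(16)/\Z_2$ by a reduction that lifts to
$\Spin(16)$.
\end{theorem}

\noindent\emph{Proof.}
We may assume that $M$ is connected. We use the following consequence of
Poincar\'e duality \cite{Massey}: under the mod $p$ cup product pairing, the
reductions of classes in $H^8(M;\Z)$ and the reductions of torsion classes in
$H^2(M;\Z)$ are each other's annihilators.

The vanishing of the degree nine obstruction was noted in \cite{DS}. Here is a
direct proof. For a torsion class $x\in H^2(M;\Z)$, the Cartan and Wu formulas
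give
\[
x\,\PP a=\PP(xa)-x^3a=\pm p_1(M)\,xa-x^3a \pmod 3 .
\]
The right side is the reduction of a torsion element of $H^{10}(M;\Z)=\Z$, so
it is zero. Thus $\PP a$ has an integral lift, and $\beta\PP a=0$.

Let $M_0$ be the complement of an open disk, which has the homotopy type of a
complex of dimension at most nine. By (\ref{nine}) it carries a stable spin
bundle $\xi$ with $p_1(\xi)/2=a$. Let $\epsilon(\xi)\in\pi_9(BO)=\Z_2$ be its
restriction to the boundary sphere. This invariant is additive, and it
vanishes exactly when $\xi$ extends over $M$. There are two cases.

Suppose first that $w_2(M)\,q\ne0$ for some $q\in H^8(M;\Z)$. Let
$BO\langle8\rangle$ be the 7-connected cover of $BO$. Its first $k$-invariant
is $\Sq^2$, since $\eta$ acts nontrivially on $\pi_8(BO)$. Over $M_0$, the
class $q$ lifts along $BO\langle8\rangle\to K(\Z,8)$. This gives a stable spin
bundle $\xi'$ with $p_1(\xi')/2=0$ and
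\[
\epsilon(\xi')=\langle\Sq^2q,[M]\rangle=\langle w_2(M)\,q,[M]\rangle=1 .
\]
So one of $\xi$ and $\xi\oplus\xi'$ extends, and both have class $a$.

Otherwise, $w_2(M)$ is the reduction of a torsion class $c$, so $M$ has a
spin$^c$ structure whose first Chern class is torsion. Because $\pi_9(BU)=0$,
the complexification of $\xi$ extends to a stable complex bundle $W$ on $M$.
The classes $\ch_1(W)$ and $\ch_3(W)$ vanish rationally, since $W$ is real on
$M_0$. The index theorem then gives
\[
\langle\ch_5(W),[M]\rangle
=\langle e^{c/2}\hat A(M)\,\ch(W),[M]\rangle\in\Z .
\]
On the other hand, $(W,\xi)$ is a map $(M,M_0)\to(BU,BO)$. As
$H^{10}(BO;{\bf Q})=0$, the class $\ch_5$ lifts to $H^{10}(BU,BO;{\bf Q})$.
The integer above is the value of this lift on the element of
$\pi_{10}(BU,BO)$ defined by the disk. Now $\ch_5$ takes the value $\pm1$ on a
generator of $\pi_{10}(BU)$, so by (\ref{bott}) it takes the value $\pm1/2$ on
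a generator of $\pi_{10}(BU,BO)$. The disk is therefore an even multiple of
that generator, and $\epsilon(\xi)=0$.

In both cases $a$ is realized by a stable spin bundle on $M$. On a
ten-dimensional complex, such a bundle has a representative of rank ten.
\hfill$\Box$

\medskip

Thus the obstruction in $H^{10}(M;\Z_2)$ can always be made to vanish. One can
also see directly that it is not the mod 2 index. Take the tautological
$SU(2)$ bundle on ${\bf HP}^2$, and set $x=-c_2$. Then
\[
\hat A=1-\frac{x}{12},\qquad
\ch({\bf 2})=2+x+\frac{x^2}{12},\qquad
\ch({\bf 3})=3+4x+\frac{4x^2}{3}.
\]
The Dirac indices in the ${\bf 1}$, ${\bf 2}$, ${\bf 3}$ are $0$, $0$, $1$.
Since ${\bf 248}={\bf 3}+56\cdot{\bf 2}+133\cdot{\bf 1}$, the adjoint index is
1. On ${\bf HP}^2\times T^2$, with periodic spin structure on $T^2$, the
number of chiral gaugino zero modes is therefore odd. Yet the structure group
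is $SU(2)\subset\Spin(16)/\Z_2$. Surgery on two circles makes this example
simply-connected, as assumed in \cite{DS}, and preserves the mod 2 index.

Next, consider eleven dimensions. We need Borel's theorem on torsion
\cite{Borel}: for a compact connected group $H$, the ring $H^*(BH;\Z)$ can
have $p$-torsion only if $\pi_1(H)$ has $p$-torsion, or if $p$ is a torsion
prime of a simple factor of the universal cover. The groups $SU(r)$ and
$Sp(r)$ have no torsion primes. The torsion primes are 2 for $\Spin(r)$,
$r\ge7$, and $G_2$; they are 2 and 3 for $F_4$, $E_6$ and $E_7$.

\begin{theorem}\label{eleven}
For an $E_8$ bundle with class $a$ on a spin eleven-manifold, the following
are equivalent: (i) it reduces to $\Spin(16)/\Z_2$; (ii) $\beta\PP a=0$ at
$p=3$; (iii) it reduces to $\Spin(7)$.
\end{theorem}

\noindent\emph{Proof.}
Clearly (iii) implies (i). The classifying space of $\Spin(16)/\Z_2$ has no
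3-torsion, so (i) implies (ii). Given (ii), start from the bundle in
(\ref{nine}). Its obstruction in degree ten vanishes by Lemma~\ref{detect} and
Lemma~\ref{extend}(b), with $k=9$. The next one vanishes by
Lemma~\ref{detect} and Lemma~\ref{extend}(a), with $k=10$. The resulting
$\Spin(9)$ bundle reduces to $\Spin(7)$ as before. \hfill$\Box$

\section{$E_8$ bundles that cannot be reduced}\label{sec:examples}

This section proves the upper bounds in Theorem~\ref{main}. For each group we
find a relation obeyed by its class $a$, and then a class on a spin manifold
that violates it.

Most of the examples are sphere bundles. Let $E$ be an oriented rank three
bundle on an oriented manifold $X$, and put
\[
M(X,E)=S(E\oplus\R^2).
\]
This $S^4$ bundle is spin if $w_2(E)=w_2(X)$. Collapsing a section gives the
Thom space of $E\oplus\R$, and we let $a$ be the pullback of the Thom class.
Multiplication by $a$ is injective on $H^*(X;\Z_2)$. With $w_i=w_i(E)$,
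\begin{equation}\label{thom}
\Sq^ia=w_i\,a,\qquad a^2=0 .
\end{equation}

\medskip\noindent{\bf Dimension eight.}
For $Sp(r)$ bundles, including $SU(2)$ bundles, $\Sq^2a=0$ because
$H^6(BSp(r);\Z_2)=0$. By (\ref{thom}), this fails on
$M({\bf CP}^2,{\cal O}(1)\oplus\R)$.

The group $H^8(BG_2;\Z_3)$ is spanned by $a^2$, and restriction to $SU(2)$
shows that $\PP a=2a^2$. The same relation then holds for $SU(3)\subset G_2$.
It fails on $S^4\times S^4$ when $a$ is the sum of the two generators, since
there $\PP a=0$ and $a^2\neq0$ mod 3.

\medskip\noindent{\bf Dimension nine.}
The classifying spaces of $SU(r)$, $SU(9)/\Z_3$ and $SU(5)^2/\Z_5$ have no
2-torsion, so for these groups $\Sq^3a=\Sq^1\Sq^2a=0$.

Let $X=SU(3)/SO(3)$ be the Wu manifold. It is simply-connected, and
$H^2(X;\Z_2)=\Z_2$ is generated by $w_2(X)$, with $\Sq^1w_2(X)\ne0$. Let $E$
be associated to the principal bundle $SU(3)\to X$. Since
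$\pi_2(X)\to\pi_1(SO(3))$ is an isomorphism, $w_2(E)\ne0$. Thus
$w_2(E)=w_2(X)$ and $w_3(E)\neq0$. So $M_9=M(X,E)$ is a simply-connected spin
nine-manifold with $\Sq^3a\ne0$.

\medskip\noindent{\bf Dimensions eleven and fifteen.}
Here we adapt Thom's use of products of lens spaces \cite{Thom}. For an odd
prime $p$, let $L^m=S^m/\Z_p$, and consider the spin manifold
\[
N_p=L^{2p+1}\times L^3\times S^1 .
\]
Let $u_1,u_2$ be the mod $p$ generators of degree one of the two lens spaces,
let $y_1,y_2$ be their mod $p$ Bocksteins, and let $t$ generate $H^1(S^1;\Z)$.
Set
\[
b=\beta(u_1u_2),\qquad a=b\,t .
\]
Modulo $p$ we have $b=y_1u_2-u_1y_2$ and $y_2^2=0$. Hence
$\PP a=y_1^pu_2t$, and
\[
\beta\PP a\equiv y_1^p\,y_2\,t\ne0\pmod p .
\]
By Borel's theorem, the bundle on the eleven-manifold $N_3$ reduces neither to
$\Spin(r)$ nor to $\Spin(16)/\Z_2$. Likewise, the bundle on the
fifteen-manifold $N_5$ reduces neither to $E_7$ nor to
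$(SU(2)\times E_7)/\Z_2$.

\medskip\noindent{\bf Dimensions twelve and thirteen.}
Define
\[
\kappa(a)=\Sq^4\Sq^2a+a\,\Sq^2a\ \in H^{10}(M;\Z_2).
\]
For a spin vector bundle, $a$ reduces to $w_4$. Wu's formulas
$\Sq^2w_4=w_6$ and $\Sq^4w_6=w_4w_6+w_{10}$ give $\kappa(a)=w_{10}$, which
vanishes on $B\Spin(9)$. The fiber $F_4/\Spin(9)$ of $B\Spin(9)\to BF_4$ has
Euler characteristic 3, so pullback along this map is injective in mod 2
cohomology \cite{BG}. Therefore
\begin{equation}\label{f4}
\kappa(a)=0\quad\mbox{for $F_4$ bundles.}
\end{equation}
The cohomology of $E_6/F_4$ is an exterior algebra on classes of degrees 9 and
17 \cite{Araki}, and $BE_6$ is 3-connected. In the Serre spectral sequence of
$BF_4\to BE_6$, no differential can then hit $H^{11}(BE_6;\Z_2)$. This group
thus injects into $H^{11}(BF_4;\Z_2)$, and
\begin{equation}\label{e6}
\Sq^1\kappa(a)=0\quad\mbox{for $E_6$ bundles.}
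\end{equation}

On $M(X,E)$, equation (\ref{thom}) and the Cartan formula give
\[
\kappa(a)=(w_2^3+w_3^2)\,a,\qquad \Sq^1\kappa(a)=w_2^2w_3\,a .
\]
So the spin twelve-manifold $M({\bf CP}^4,{\cal O}(1)\oplus\R)$ violates
(\ref{f4}). The same construction over ${\bf CP}^3$ gives an oriented,
non-spin ten-manifold with $\kappa(a)\ne0$, which shows that $\Spin(10)$
cannot be replaced by $\Spin(9)$ in Theorem~\ref{ten}.

To violate (\ref{e6}), let $\ell$ be the tautological line bundle on
${\bf RP}^4$. Let $X$ be the nine-manifold ${\bf P}(\R^5\oplus\ell)$, with
fiberwise tautological line bundle $\ell'$. For $u=w_1(\ell)$ and
$v=w_1(\ell')$,
\[
H^*(X;\Z_2)=\Z_2[u,v]/(u^5,\ v^6+uv^5).
\]
Take $E=\ell\oplus\ell'\oplus(\ell\otimes\ell')$, which is orientable. Since
$TX\oplus\R^2\cong E\oplus4\ell\oplus4\ell'$, the manifold $X$ is orientable
and $w_2(X)=w_2(E)$. From $w_2=u^2+uv+v^2$ and $w_3=u^2v+uv^2$ we get
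\[
w_2^2w_3=u^6v+u^5v^2+u^4v^3+u^3v^4+u^2v^5+uv^6=u^4v^3+u^3v^4\ne0 .
\]
The spin thirteen-manifold $M(X,E)$ therefore violates (\ref{e6}).

\medskip\noindent{\bf The subgroups $G_2\times F_4$ and
$(SU(3)\times E_6)/\Z_3$.}
These need more work, because $\kappa$ is not additive and $a$ may be split
between the two factors. We limit the possible splittings by surgery below the
middle dimension \cite[Proposition 4]{Kreck}. In the form we need, this says:
if $Y$ is a simply-connected complex with finite skeleta, then a spin manifold
of dimension at least 12 with a map to $Y$ is spin bordant over $Y$ to one for
which the map to $B\Spin\times Y$ is 6-connected.

Let $\kappa'=\kappa$ in dimension twelve, and $\kappa'=\Sq^1\kappa$ in
dimension thirteen. Start with the example $(M,a)$ above. By Poincar\'e
duality there is a class $y\in H^2(M;\Z_2)$ for which the function
\[
Q(e)=\langle y\,\kappa'(e),[M]\rangle\in\Z_2,\qquad e\in H^4(M;\Z),
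\]
has $Q(a)=1$. Note that $Q(e)$ depends only on $e$ mod 2.

Put $\lambda=p_1(M)/2$. If $Q(a+\lambda)=0$, replace $M$ by two disjoint
copies of itself, with the same $y$, carrying the classes $a$ and $a+\lambda$
respectively. Calling the combined class $a$ again, we have in either case
\[
Q(a)=Q(a+\lambda)=1 .
\]
Both numbers are invariants of spin bordism over $Y=K(\Z,4)\times K(\Z_2,2)$.
Since $H^4(K(\Z_2,2);\Z)=0$, after surgery we may assume in addition that
\[
H^4(M;\Z)=\Z a\oplus\Z\lambda,\qquad H^2(M;\Z_3)=0 .
\]

The second condition ensures that any $(SU(3)\times E_6)/\Z_3$ bundle lifts to
$SU(3)\times E_6$. In both subgroups each factor has index one. So a reduction
to $G_2\times F_4$ in dimension twelve, or to $(SU(3)\times E_6)/\Z_3$ in
dimension thirteen, would give a splitting $a=a_1+a_2$. As $G_2\subset F_4$
and $SU(3)\subset E_6$ with index one, (\ref{f4}) and (\ref{e6}) give
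$Q(a_1)=Q(a_2)=0$. But one of the $a_i$ is congruent mod 2 to $a$ or to
$a+\lambda$, a contradiction.

\medskip\noindent{\bf All remaining subgroups.}
By Dynkin's classification \cite{Dynkin}, the maximal connected subgroups of
$E_8$ not in the table are three of type $A_1$, with indices 520, 760 and
1240, one of type $B_2$, with index 12, and one of type $A_1\times A_2$, with
indices 16 and 6. All of these indices are even, so the bundle on $S^4$ with
$a$ a generator reduces to none of them. Every $E_8$ bundle in dimension at
most three is trivial, so these groups have $d(H)=3$.

Finally, choose $y\in H^2(N_5;\Z_5)$ with
$\langle y\,\beta\PP a,[N_5]\rangle\ne0$. Surgery over
$K(\Z,4)\times K(\Z_5,2)$ preserves this number and makes the manifold
simply-connected. Take the connected sum with $M_9\times S^6$, and add the two
classes $a$. The result is a simply-connected spin fifteen-manifold on which
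\[
\beta\PP a\ne0\ \mbox{ at } p=5,\qquad\mbox{and}\qquad \Sq^3a\neq0 .
\]
A reduction to a proper closed subgroup would give a reduction to its identity
component, and hence to a maximal connected subgroup. By Borel's theorem and
Dynkin's list, the first condition excludes all of these except
$SU(5)^2/\Z_5$, and the second condition excludes that one. This completes the
proof of Theorem~\ref{main}.

\section{Conclusions}

We have found the exact range of dimensions in which $E_8$ bundles on spin
manifolds reduce to each maximal connected subgroup, and to each of the simple
groups in Theorem~\ref{main}.

First, the free-fermion construction reaches every topological sector of the
ten-dimensional $E_8\times E_8$ gauge bundle. On a spin manifold, each sector
contains gauge fields that couple to only seven of the sixteen fermions of
each $E_8$. By contrast, $SU(9)/\Z_3$ and $SU(5)^2/\Z_5$ miss some sectors
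already in nine dimensions. These are statements about bundles. They do not
say that a given connection reduces, or that a reduced connection solves the
equations of motion, so the examples of nonreducible connections in
\cite{DS,review} are unaffected.

Second, the first true obstruction for $\Spin(16)/\Z_2$ occurs in dimension
eleven, and it is 3-torsion. It also has a ten-dimensional meaning. The bundle
on $N_3$ is the mapping torus of the gauge transformation
$b\in H^3(L^7\times L^3;\Z)=[L^7\times L^3,E_8]$, so this gauge transformation
cannot be deformed into $\Spin(16)/\Z_2$.

Finally, the $E_8$ bundle that encodes the M-theory flux on a spin
eleven-manifold \cite{Witten} can always be taken to be an $F_4$ bundle. By
(\ref{f4}), it follows that $\Sq^4\Sq^2a=a\,\Sq^2a$ for every integral class
of degree four on such a manifold. This extends the ten-dimensional relation
of Stong \cite{Stong} that is used in \cite{DMW}.

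\end{document}
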